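\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}

\title{Minimizing Average Resistance in Sparse Graphs and Block Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Johnson and Walters asked how small the average effective resistance of a
graph of given order and size can be, and showed that regular graphs are not
optimal at average degree three.  We prove that, for each integer \(r\ge4\)
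and all large \(n\), every minimizer with \(rn/2\) edges is \(r\)-regular,
and the minimum is \(\frac{2(r-1)}{r(r-2)}+O(\frac{\log n}{n})\).  More
generally, for fixed block size \(k\) and average replication \(r\), the
John--Mitchell conjecture on A-optimal designs holds for all large \(n\) if
and only if \((k-1)(r-1)\ge3\).
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let \(G\) be a connected graph on \(n\) vertices with Laplacian eigenvalues
\(0=\lambda_1<\lambda_2\le\cdots\le\lambda_n\), and put
\[
 \Phi=\sum_{i=2}^n\frac1{\lambda_i}.
\]
When every edge is a unit resistor, the effective resistance between two
distinct vertices has average value \(2\Phi/(n-1)\).  The number \(n\Phi\) is
known as the Kirchhoff index.  Johnson and Walters~\cite{jw} asked which
graphs of given order and size minimize the average resistance, and what the
minimum is when the size is linear in the order.  The two natural candidates
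are star-like graphs and regular graphs.

This is a special case of an older question in the design of experiments.
Let \(k,r\ge2\) be integers with \(k\mid rn\).  An \emph{\((n,k,r)\)-design}
\(\D\) has a set \(V\) of \(n\) vertices (the treatments) and \(rn/k\) blocks.
Each block consists of \(k\) \emph{plots}, and each plot \(e\) is assigned a
vertex \(u(e)\), with repetitions allowed.  The degree \(d(v)\) is the number
of plots assigned to \(v\), so the average degree is \(r\).  The Laplacian
\(L\) of \(\D\) is the matrix of the quadratic form
\[
 \En(f)=\sum_{\text{blocks }B}\ \sum_{\{e,e'\}\subseteq B}
 \bigl(f(u(e))-f(u(e'))\bigr)^2 .
\]
Define \(\Phi(\D)\) from the eigenvalues of \(L\) as above, with
\(\Phi(\D)=\infty\) if \(\D\) is disconnected.  A design is \emph{A-optimal}
if it minimizes \(\Phi\) among all \((n,k,r)\)-designs.  Equivalently, it
minimizes the average variance of the estimated treatment
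differences~\cite{bc}.  Designs with \(k=2\) are multigraphs with \(rn/2\)
edges.

A design is \emph{equireplicate} if every degree equals \(r\).  It is a
\emph{regular graph design} if, in addition, no block repeats a vertex, and the
numbers of blocks through the various pairs of vertices differ by at most one.
In 1977 John and Mitchell~\cite{jm} proposed the following for several
optimality criteria.  We state it for the A-criterion.

\begin{conjecture}[John and Mitchell]\label{conj:jm}
If a regular graph design with parameters \((n,k,r)\) exists, then every
A-optimal \((n,k,r)\)-design is a regular graph design.
\end{conjecture}

The conjecture is known to fail for large \(n\) at the two sparsest parameter
pairs for graphs, \((k,r)=(2,2)\) and \((2,3)\).  Our main result shows that
such failures are exceptional.

\begin{theorem}\label{thm:main}
Fix \(k,r\ge2\) with \(p=(k-1)(r-1)\ge3\).  For all sufficiently large \(n\)
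with \(k\mid rn\), every A-optimal \((n,k,r)\)-design \(\D\) is equireplicate,
its incidence graph has girth at least \(\frac16\log_p n\), and
\[
 \Phi(\D)=\frac{r-1}{r(p-1)}\,n+O(\log n).
\]
\end{theorem}

Taking \(k=2\) answers the question of Johnson and Walters at every integer
average degree above three.

\begin{corollary}\label{cor:graphs}
Fix \(r\ge4\), and let \(n\) be sufficiently large with \(rn\) even.  Among
graphs with \(n\) vertices and \(rn/2\) edges, every minimizer of the average
resistance is \(r\)-regular, and the minimum is
\(\frac{2(r-1)}{r(r-2)}+O(\frac{\log n}{n})\).
\end{corollary}

An equireplicate design whose incidence graph has girth at least six is a
regular graph design.  Theorem~\ref{thm:main} and
Proposition~\ref{prop:exceptions} therefore decide the conjecture for all fixed
\(k\) and \(r\).

\begin{corollary}\label{cor:jm}
Fix \(k,r\ge2\), and let \(n\) be sufficiently large with \(k\mid rn\).
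Conjecture~\ref{conj:jm} holds for \((n,k,r)\) if and only if
\((k,r)\notin\{(2,2),(2,3),(3,2)\}\).
\end{corollary}

The threshold for \(n\) depends on \(k\) and \(r\).  We do not identify the
optimal designs within the class of regular graph designs.

Cheng~\cite{cheng} established the optimality of regular graph designs in the
opposite regime, where \(n\) and \(k\) are fixed and the number of blocks is
large.  The failure at \((2,2)\) was found by Jones and Eccleston~\cite{je};
see also Bailey~\cite{bailey} and the survey~\cite{bc}.  The failure at
\((2,3)\) is due to Johnson and Walters~\cite[Theorem~1]{jw}.  To our
knowledge, even the leading term of the minimum was not previously known for
any pair with \(p\ge3\).

The method comes from the companion problem of maximizing \(\lambda_2\).  Zhu,
Li, Ren, and Liu~\cite{zhu} proved Kolokolnikov's conjecture on graphs with
\(2(n-2)\) edges by combining explicit test vectors, a census that charges
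their cost to the fixed degree sum, and the non-backtracking count of Alon,
Hoory, and Linial~\cite{ahl}; other proofs appear in~\cite{chi,cioaba}.  We
follow the same plan.  Since \(\Phi\) involves the whole spectrum, we need one
test vector for each vertex, and we use the non-backtracking count to evaluate
their total cost exactly.  Test vectors built from square roots of walk
probabilities, and averaging over the universal cover, occur in earlier
Alon--Boppana bounds for irregular graphs~\cite{hoory,jiang,st}.

Section~\ref{sec:certificates} constructs the test vectors.
Section~\ref{sec:census} carries out the census, which determines \(\Phi\) up
to \(O(\log n)\) and leaves only \(O(\log n)\) vertices of the wrong degree.
Section~\ref{sec:cycles} measures the contribution of cycles, and
Section~\ref{sec:closure} removes the remaining irregular vertices by switching
edges.  Section~\ref{sec:exceptions} treats the three pairs with \(p\le2\).

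\section{Spectral certificates and the covering tree}\label{sec:certificates}

This section separates the resolvent of \(L\) into a tree part and a cycle
part, and then constructs test vectors for the tree part.

Throughout, \(h=k-1\), \(q=r-1\), and \(p=qh\).  Implied constants, and the
positive constants \(c,C\), depend only on \(k\) and \(r\).  The
\emph{incidence graph} \(X\) of a design is the bipartite multigraph whose
\emph{nodes} are the vertices and blocks and whose edges are the plots.  A
\emph{step} of a walk in \(X\) is a pair of consecutive edges leading from a
vertex through a block to a vertex.  A walk is \emph{non-backtracking} if it
never uses the same edge twice in succession.  Erasing backtracks reduces every
walk to a unique non-backtracking walk, and a closed walk is
\emph{contractible} if it reduces to the trivial walk.

The non-backtracking walks from \(v\in V\) form the universal covering tree of
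\(X\), with root \(o\) the trivial walk.  This tree is itself the incidence
graph of a design, usually infinite, whose vertices are the walks ending in
\(V\).  We write \(\widetilde L\) for its Laplacian and again \(\En\) for its
quadratic form.  Put \(\En_s(f)=\En(f)+s\|f\|^2\).  For \(s>0\), define
\begin{equation}\label{eq:variational}
 G_v(s)=(\widetilde L+s)^{-1}(o,o)
 =\max_{f\in\ell^2}\bigl(2f(o)-\En_s(f)\bigr).
\end{equation}

\subsection{Walk expansions and the regular example}

For \(p\ge2\) and \(s\ge0\), let \(\zeta(s)\) be the smaller root of
\begin{equation}\label{eq:zeta}
 (1-\zeta)(1-p\zeta)=s\zeta,
 \qquad\text{and put}\qquad
 g(s)=\frac1{rh(1-\zeta(s))+s}.
\end{equation}
Both functions are smooth on \([0,1]\), and \(\zeta'<0\) there.  Moreover,
\(\zeta(0)=1/p\) and \(g(0)=\frac{r-1}{r(p-1)}\).

For \(s>0\), put \(\pi(v)=kd(v)+s\) at each vertex and \(\pi(B)=k^2\) at each
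block.  The \emph{weight} of a walk through the nodes \(x_0,\dots,x_m\) is
\(k^m\prod_{i=0}^m\pi(x_i)^{-1}\).  Let \(\Omega_s(\D)\) be the total weight of
the noncontractible closed walks based at vertices.  It is nonnegative and
nonincreasing in \(s\).

\begin{lemma}[Walk expansion]\label{lem:expansion}
Let \(s>0\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every design satisfies
\(\tr(L+s)^{-1}=\sum_{v\in V}G_v(s)+\Omega_s(\D)\).
\item If \(\D\) is equireplicate and \(p\ge2\), then the walks that reduce to a
given non-backtracking walk \(\omega\) of \(t\) steps have total weight
\((\widetilde L+s)^{-1}(o,\omega)=g(s)\zeta(s)^t\).  In particular,
\(\tr(L+s)^{-1}=ng(s)+\Omega_s(\D)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(A_X\) be the adjacency matrix of \(X\).  The Schur complement of
\(\operatorname{diag}(\pi)-kA_X\) onto \(V\) is \(L+s\).  By the Neumann
series, \((L+s)^{-1}(u,v)\) is therefore the total weight of the walks from
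\(u\) to \(v\).  The same holds on the covering tree, where the closed walks at
\(o\) are the lifts of the contractible closed walks at \(v\).  This proves
(i).  For (ii), the function \(\omega\mapsto g(s)\zeta(s)^t\) is square
summable because \(p\zeta(s)^2<1\), and \eqref{eq:zeta} says that
\(\widetilde L+s\) maps it to the indicator of \(o\).
\end{proof}

\begin{lemma}[The regular example]\label{lem:example}
Let \(p\ge3\).  For all large \(n\) with \(k\mid rn\), some
\((n,k,r)\)-design has \(\Phi\le ng(0)+O(\log n)\).
\end{lemma}

\begin{proof}
Give each vertex \(r\) half-edges and match them to the plots uniformly at
random.  Then \(L=rkI-NN^{\mathsf T}\), where \(N\) is the vertex--block
incidence matrix.  With probability bounded away from zero, the second singular
value of \(N\) is at most \(\sqrt q+\sqrt h+o(1)\).  After conditioning on
simplicity, this is the theorem of Brito, Dumitriu, and Harris~\cite{bdh} when
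\(r,k\ge3\).  When \(\min(r,k)=2\), the graph \(X\) is a subdivided random
regular graph, and it is Friedman's theorem~\cite{friedman}.  On this event,
\(\lambda_2\ge(\sqrt p-1)^2-o(1)\).  Hence, for \(T=C\log n\) with \(C\) large,
\[
 \Phi=\int_0^\infty(\tr e^{-\tau L}-1)\,d\tau
 \le1+\int_0^T\tr e^{-\tau L}\,d\tau .
\]

The random walk with generator \(-L\) jumps at rate \(rh\).  With probability
at least \(1-n^{-2}\), it makes at most \(T'=O(\log n)\) jumps by time \(T\).
By Lemma~\ref{lem:expansion}(ii) with \(s\downarrow0\), its lift spends expected
time \(g(0)p^{-t}\) at each vertex \(t\) steps from the root.  Thus
\[
 \Phi\le ng(0)+g(0)\sum_{1\le t\le T'}p^{-t}N_t+O(1),
\]
where \(N_t\) counts the closed non-backtracking walks of \(t\) steps based at
vertices.  By Markov's inequality, it suffices to prove
\(\mathbb EN_t=O(p^t)\).  Equivalently, a uniformly random non-backtracking
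walk with \(m=2t\) edges should close with probability \(O(1/n)\).

Following Broder and Shamir~\cite{bs}, expose the matching along the walk, and
call a newly exposed edge a collision if it leads to a node already visited.  A
closed walk has a collision, and two or more occur with probability
\(O(m^4/n^2)\).  Suppose that the only collision is the \(i\)th edge and leads
to the node in position \(l\).  For given \(i\) and \(l\), this has probability
\(O(1/n)\).  To return to its start, the walk must then remain in the explored
unicyclic graph.  This requires \(l\le m-i\) and leaves at most two
continuations, each of probability \(O(p^{-(m-i)/2})\).  Summing over \(i\) and
\(l\) gives \(O(1/n)\).
\end{proof}

\subsection{The non-backtracking certificate}

Let \(\D\) be connected.  Choose positive numbers \(a_u,b_u,\sigma_u\) for
\(u\in V\) such that
\begin{equation}\label{eq:balance}
 b_u^2=a_u^2+(d(u)-1)h\sigma_u^2 .
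\end{equation}
For a non-backtracking walk \(\omega\) whose successive vertices are
\(u_0,\dots,u_t\), put
\[
 f(\omega)=a_{u_0}\prod_{i=1}^t\frac{\sigma_{u_i}}{b_{u_{i-1}}}.
\]
Let \(f_v\) be the restriction of \(f\) to the walks starting at \(v\).  It is a
function on the covering tree, with \(f_v(o)=a_v\).  The energy of a single
\(f_v\) depends on the whole design, but the sum of these energies is local.
For a plot \(e\), we abbreviate \(b_{u(e)}\) and \(\sigma_{u(e)}\) to \(b_e\)
and \(\sigma_e\).

\begin{proposition}[Non-backtracking certificate]\label{prop:certificate}
The sum of \(f(\omega)^2\) over all non-backtracking walks ending at \(u\) is
\(b_u^2+h\sigma_u^2\).  Moreover, for \(s\ge0\),
\begin{equation}\label{eq:total-energy}
 \sum_{v\in V}\En_s(f_v)
 =\sum_{u\in V}(hd(u)+s)(b_u^2+h\sigma_u^2)
 -\sum_B\sum_{\substack{e,e'\in B\\e\ne e'}}
 \bigl(2b_e\sigma_{e'}+(h-1)\sigma_e\sigma_{e'}\bigr),
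\end{equation}
where the inner sum is over ordered pairs.
\end{proposition}

\begin{proof}
For a plot \(e\) at \(u\), let \(\mathcal W_e\) be the set of non-backtracking
walks from any vertex to \(u\) whose last edge is not \(e\).  It includes the
trivial walk at \(u\).  Generate a member of \(\mathcal W_e\) backwards from
\(u\) as follows.  At the current vertex \(w\), stop with probability
\(a_w^2/b_w^2\), and take each of the \((d(w)-1)h\) permitted steps with
probability \(\sigma_w^2/b_w^2\).  These probabilities sum to one by
\eqref{eq:balance}.  The process stops almost surely, and it produces
\(\omega\) with probability \(f(\omega)^2/b_u^2\).  Hence
\begin{equation}\label{eq:stationary}
 \sum_{\omega\in\mathcal W_e}f(\omega)^2=b_e^2 .
\end{equation}
The walks with last edge \(e\) are the one-step extensions of the members of
\(\mathcal W_{e'}\), for the \(h\) other plots \(e'\) in the block of \(e\).  By
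\eqref{eq:stationary}, each \(e'\) contributes \(\sigma_u^2\).  This proves the
first statement.

A lift of a block \(B\) to one of the \(n\) rooted trees is specified by the
plot \(e\in B\) nearest the root and a walk \(\omega\in\mathcal W_e\).  On this
lift, \(f\) equals \(f(\omega)/b_e\) times the vector \(z\) with \(z_e=b_e\) and
\(z_{e'}=\sigma_{e'}\) for \(e'\ne e\).  By \eqref{eq:stationary}, the lifts
with a given \(e\) have total energy \(h\sum_iz_i^2-\sum_{i\ne j}z_iz_j\).
Summing over \(e\) and \(B\), and adding \(s\sum_v\|f_v\|^2\), gives
\eqref{eq:total-energy}.
\end{proof}

\section{Census of an optimal design}\label{sec:census}

In Sections~\ref{sec:census}--\ref{sec:closure} we assume \(p\ge3\).  The number
of plots is fixed, so
\begin{equation}\label{eq:budget}
 \sum_{v\in V}(d(v)-r)=0.
\end{equation}
We measure irregularity by \(\Delta=\sum_v|d(v)-r|\).

\subsection{Local values and the degree budget}

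For \(j\ge1\) and \(0\le s\le1\), write \(\zeta=\zeta(s)\) and put
\[
 y_j=\min\Bigl(1,\frac rj\Bigr),\quad
 x_j=\frac1p+\Bigl(1-\frac1p\Bigr)y_j,\quad
 \alpha_j^2=x_j^2-(j-1)h\zeta^2y_j^2,\quad
 K=\frac{g(s)}{\sqrt{1-p\zeta^2}}.
\]
At a vertex \(u\) of degree \(j\), we use the certificate with
\begin{equation}\label{eq:choice}
 a_u=K\alpha_j,\qquad b_u=Kx_j,\qquad \sigma_u=K\zeta y_j .
\end{equation}
For an equireplicate design, \(f_v\) is then exactly the Green function of the
tree.  The value credited to a vertex of degree \(j\) will be
\[
 \psi_s(j)=2K\alpha_j-K^2(jh+s)(x_j^2+h\zeta^2y_j^2)
 +K^2jh\bigl(2\zeta(x_j+y_j-1)+(h-1)\zeta^2(2y_j-1)\bigr).
\]

\begin{lemma}[Degree inequality]\label{lem:degree}
The numbers \(\alpha_j^2\) are positive.  With \(\alpha_j\) the positive root,
there are constants \(\Lambda,\eta,s_0>0\) such that
\[
 \psi_s(j)\ge g(s)-\Lambda(j-r)+\eta|j-r|
 \qquad(j\ge1,\ 0\le s\le s_0).
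\]
\end{lemma}

The calculation is in Appendix~\ref{app:arithmetic}.  It is the step that needs
\(p\ge3\).

\begin{proposition}[Tree census]\label{prop:census}
For every connected \((n,k,r)\)-design and \(0\le s\le s_0\), the choice
\eqref{eq:choice} gives
\begin{equation}\label{eq:census}
 \sum_{v\in V}\bigl(2f_v(o)-\En_s(f_v)\bigr)\ge ng(s)+\eta\Delta .
\end{equation}
Consequently, for \(0<s\le s_0\),
\begin{equation}\label{eq:resolvent-census}
 \tr(L+s)^{-1}\ge ng(s)+\eta\Delta+\Omega_s(\D).
\end{equation}
\end{proposition}

\begin{proof}
All the \(x_j\) and \(y_j\) lie in \([0,1]\), so
\(x_iy_j\ge x_i+y_j-1\) and \(y_iy_j\ge y_i+y_j-1\).  Apply these inequalities
to the last sum in \eqref{eq:total-energy}.  Each plot shares its block with
\(h\) others, so the left side of \eqref{eq:census} is at least
\(\sum_v\psi_s(d(v))\).  Lemma~\ref{lem:degree} and \eqref{eq:budget} now give
\eqref{eq:census}.  Inequality \eqref{eq:resolvent-census} follows from
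\eqref{eq:variational} and Lemma~\ref{lem:expansion}(i).
\end{proof}

\subsection{Global inequalities}

At \(s=0\), the constant eigenvector of \(L\) has to be removed.  The next
proposition shows that this costs little.

\begin{proposition}[Stability inequality]\label{prop:stability}
Every connected \((n,k,r)\)-design with \(n\ge2\) satisfies
\[
 \Phi\ge ng(0)+\frac\eta2\Delta+\frac1{\lambda_2}-O(\log n).
\]
\end{proposition}

\begin{proof}
Take \(s=0\), so that \(\zeta=1/p\).  Define a nonnegative matrix \(F\) by
letting \(F(u,v)^2\) be the sum of \(f(\omega)^2\) over the non-backtracking
walks from \(v\) to \(u\).  Then \(F(v,v)\ge f_v(o)\).  For two plots \(e,e'\)
of one block, the lifts of that block match the lifts of \(u(e)\) with those of
\(u(e')\).  The reverse triangle inequality therefore gives
\(\En(F(\cdot,v))\le\En(f_v)\).  By \eqref{eq:census},
\[
 2\tr F-\tr(F^{\mathsf T}LF)\ge ng(0)+\eta\Delta .
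\]
Let \(L^+\) be the pseudoinverse of \(L\), and let \(\phi\) be a unit
eigenvector for \(\lambda_2\).  Then
\begin{align*}
 \Phi-2\tr F+\frac2n\mathbf1^{\mathsf T}F\mathbf1+\tr(F^{\mathsf T}LF)
 &=\|L^{1/2}(L^+-F)\|_{\mathrm{HS}}^2\\
 &\ge\lambda_2\bigl(\lambda_2^{-1}-\phi^{\mathsf T}F\phi\bigr)^2
 \ge\lambda_2^{-1}-2\|F\|.
\end{align*}
Hence \(\Phi\ge ng(0)+\eta\Delta+\lambda_2^{-1}-4\|F\|\), and it suffices to
prove \(\|F\|=O(\log n+\sqrt\Delta)\).

Call a vertex \emph{heavy} if its degree exceeds \(r\).  Entrywise,
\(F\le F_1+F_2+F_3\), where each \(F_i\) is defined like \(F\) from a subset of
the walks.  The matrix \(F_1\) uses the walks with no heavy vertex and at most
\(\log_pn\) steps, \(F_2\) uses the longer walks with no heavy vertex, and
\(F_3\) uses the rest.

At most \(2p^t\) walks of \(t\) steps with no heavy vertex start, or end, at a
given vertex, and each has \(f(\omega)\le Kp^{-t}\).  Thus \(F_1\) has row and
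column sums \(O(\log n)\), which gives \(\|F_1\|=O(\log n)\).  Also
\[
 \|F_2\|_{\mathrm{HS}}^2\le2K^2n\sum_{t>\log_pn}p^{-t}=O(1).
\]
For \(F_3\), cut each walk at its last heavy vertex \(u\).  By
Proposition~\ref{prop:certificate}, the sum of \(f^2\) over the walks ending at
\(u\) is \(O(1)\).  Such a walk has at most \(d(u)hp^{t-1}\) extensions by
\(t\ge1\) steps that meet no further heavy vertex.  Since \(x_j\ge1/p\), each
extension multiplies \(f^2\) by at most \(p^{-2(t-1)}\).  Therefore
\(\|F_3\|_{\mathrm{HS}}^2=O\bigl(\sum_{u\text{ heavy}}d(u)\bigr)=O(\Delta)\).
\end{proof}

Comparison with Lemma~\ref{lem:example} gives the following.

\begin{corollary}\label{cor:rough}
For large \(n\), every A-optimal \((n,k,r)\)-design has
\[
 \Phi=ng(0)+O(\log n),\qquad \Delta=O(\log n),\qquad
 \lambda_2\ge\frac c{\log n}.
\]
\end{corollary}

The error \(O(\log n)\) is too large to exclude a few irregular vertices.  To
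do that, we compare the design with a small modification of itself, in which
the cycle term \(\Omega_s\) is larger by at most \(o(1)\).

\section{Circuit weights and switching}\label{sec:cycles}

In this section and the next, \(n\) is large, \(s=n^{-1/10}\), and
\(\zeta=\zeta(s)\).  We write \(\Omega\) for \(\Omega_s\).

\subsection{Circuits in equireplicate designs}

Let \(\D\) be equireplicate.  The \emph{value} of a non-backtracking walk with
\(m\) edges is \(\zeta^{m/2}\).  There are \(O(p^{m/2})\) such walks from a
given node, and \(p\zeta\le1-cs\).  Hence the non-backtracking walks from a node
have total value \(O(1/s)\), and those with more than \(n^{1/8}\) edges have
total value \(O(n^{-2})\).

A \emph{circuit} is a nontrivial closed non-backtracking walk, based at any
node, whose first and last edges are different.  A noncontractible closed walk
reduces to a walk that consists of a \emph{tail}, a circuit, and the reversed
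tail.  We call this circuit its \emph{core}.  The number of possible tails with
\(l\) edges for a circuit \(\Gamma\) is \(O(p^{l/2})\).  It depends only on
\(l\) and on whether \(\Gamma\) is based at a vertex or at a block.  By
Lemma~\ref{lem:expansion}(ii),
\begin{equation}\label{eq:circuits}
 \Omega(\D)=\sum_\Gamma\kappa(\Gamma)\,\zeta^{|\Gamma|/2}.
\end{equation}
Here \(|\Gamma|\) is the number of edges, and \(\kappa(\Gamma)=O(1)\) is
nonnegative and depends only on the type of the base node.  It is at least
\(g(s)\) when that node is a vertex.  In particular, a circuit makes the same
contribution in every equireplicate design that contains it.

To \emph{switch} two disjoint edges \(uB\) and \(u'B'\) of \(X\) is to replace
them by \(uB'\) and \(u'B\).  This preserves all degrees.

\begin{lemma}[Switching lemma]\label{lem:switch}
Let \(\D\) be equireplicate with \(\Omega(\D)\le n^{3/5}\).  Every edge \(e\) of
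\(X\) can be switched with some edge \(e'\) so that the circuits through the two
new edges contribute \(O(n^{-1/6})\) to \eqref{eq:circuits}.
\end{lemma}

\begin{proof}
Write \(e=uB\).  For an edge \(e'=u'B'\), let \(\rho(e')\) be the total value of
the nontrivial non-backtracking walks in \(X-e'\) from \(\{u',B'\}\) to
\(\{u,B,u',B'\}\).  The walks ending at \(u\) or \(B\) contribute \(O(1/s)\) to
\(\sum_{e'}\rho(e')\), as one sees by reversing them.  Each other walk becomes
a nontrivial closed non-backtracking walk at \(u'\) when \(e'\) is attached to
those of its ends that equal \(B'\).  Each closed walk arises \(O(1)\) times in
this way.  Hence
\[
 \sum_{e'}\rho(e')=O\bigl(1/s+\Omega(\D)\bigr)=O(n^{3/5}),
\]
and some \(e'\) disjoint from \(e\) has \(\rho(e')=O(n^{-2/5})\).  Switch \(e\)
with this edge.

Orient a circuit through a new edge so that it arrives at \(u'\) or \(B'\) along
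that edge.  It leaves by an old edge, and it follows old edges until it next
uses a new one.  Up to rotation and reversal, it therefore begins with a walk
counted by \(\rho(e')\).  The circuits of this kind with at most \(n^{1/8}\)
edges have total value \(O(n^{1/8}\rho(e')/s)=O(n^{-1/6})\).  All longer
circuits together have value \(O(1/n)\).
\end{proof}

\subsection{Optimality for the resolvent}

\begin{lemma}[Resolvent comparison]\label{lem:transfer}
Let \(\D\) be A-optimal, and let \(\D'\), with Laplacian \(L'\), be obtained by
reassigning at most \((\log n)^{O(1)}\) plots.  Then
\[
 \tr(L'+s)^{-1}\ge\tr(L+s)^{-1}-n^{-1/11}.
\]
\end{lemma}

\begin{proof}
We may assume \(\tr(L'+s)^{-1}\le\tr(L+s)^{-1}\).  The rank \(R\) of \(L'-L\) is
at most \((\log n)^{O(1)}\), and the eigenvalue counting functions of \(L\) and
\(L'\) differ by at most \(R\).  In particular
\(\lambda_i'\le\lambda_{i+R}\), so
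\[
 \sum_{i\ge3}\frac1{\lambda_i'+s}
 \ge\sum_{i\ge2}\frac1{\lambda_i+s}-\frac{R+1}{\lambda_2}.
\]
It follows that \((\lambda_2'+s)^{-1}\le(R+1)/\lambda_2\).  By
Corollary~\ref{cor:rough}, both \(\lambda_2\) and \(\lambda_2'\) are then at
least \(\lambda_*=\lambda_2/(2R+2)\ge(\log n)^{-O(1)}\).

The function \(\varphi(\lambda)=\lambda^{-1}-(\lambda+s)^{-1}\) decreases to
zero and is at most \(s/\lambda^2\).  The bound on the counting functions gives
\[
 \Bigl|\sum_{i\ge2}\varphi(\lambda_i')-\sum_{i\ge2}\varphi(\lambda_i)\Bigr|
 \le R\varphi(\lambda_*)\le n^{-1/11}.
\]
The claim now follows from \(\Phi(\D')\ge\Phi(\D)\).
\end{proof}

\section{Exclusion of irregular designs for
\texorpdfstring{\((k-1)(r-1)\ge3\)}{(k-1)(r-1) >= 3}}\label{sec:closure}

We first correct the degrees and then switch away all edges near the
corrections.  The circuits that survive are far from the irregular vertices, so
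they already had almost the same weight in the original design.

\begin{proposition}[No irregular optimum]\label{prop:regular}
For large \(n\), every A-optimal \((n,k,r)\)-design is equireplicate.
\end{proposition}

\begin{proof}
Suppose that \(\D\) is A-optimal and \(\Delta>0\).

\smallskip
\noindent\emph{Correcting the degrees.}
Reassign \(\Delta/2\) plots so that every degree becomes \(r\).  The new
incidence graph has at most \(\Delta/2+1\) components, and each contains a
cycle.  Switching an edge of a cycle with an edge of another component merges
the two components.  By Corollary~\ref{cor:rough}, we obtain a connected
equireplicate design \(\D_1\) that differs from \(\D\) in \(O(\log n)\) plots.
Write \(X_1,L_1,\En_1\) for its incidence graph, Laplacian, and quadratic form.

For \(S\subseteq V\) with \(1\le|S|\le n/2\), we have
\(\En_1(\mathbf1_S)\ge1\) and
\[
 \tfrac12\lambda_2|S|\le\En(\mathbf1_S)\le\En_1(\mathbf1_S)+O(\log n).
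\]
Thus \(\En_1(\mathbf1_S)\ge c|S|/\log^2n\).  Since \(L_1\) is the Laplacian of a
multigraph of bounded degree, Cheeger's inequality gives
\(\lambda_2(L_1)\ge c/\log^4n\).  Consequently,
\begin{equation}\label{eq:square-bound}
 (L_1+s)^{-2}(u,u)\le\frac1{ns^2}+\frac1{\lambda_2(L_1)^2}=O(\log^8n)
 \qquad(u\in V).
\end{equation}
Put \(s'=n^{-1/2}\).  The matrix \(L_1-L\) has rank \(O(\log n)\), so
\(\tr(L_1+s')^{-1}\le\Phi(\D)+O(\sqrt n\log n)\).  Also
\(ng(s')=ng(0)-O(\sqrt n)\).  Lemma~\ref{lem:expansion}(ii) and
Corollary~\ref{cor:rough} give
\begin{equation}\label{eq:omega-bound}
 \Omega(\D_1)\le\Omega_{s'}(\D_1)=O(\sqrt n\log n).
\end{equation}

\smallskip
\noindent\emph{Distant circuits.}
Let \(Z\) be the set of vertices that lie in a changed block, before or after
the change.  Then \(|Z|=O(\log n)\).  Let \(l\) be the least integer with
\(p^l\ge\log^{10}n\), and let \(Y\) be the set of edges of \(X_1\) with an end
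at distance at most \(2l\) from \(Z\).  Then \(|Y|\le(\log n)^{O(1)}\).  Let
\(\Omega^*\) be the contribution to \(\Omega(\D_1)\) of the circuits that avoid
\(Y\).  We claim that
\begin{equation}\label{eq:distant}
 \Omega^*\le\Omega(\D)+o(1).
\end{equation}

The quantity \(\Omega^*\) is the total weight of the noncontractible closed
walks whose core avoids \(Y\).  Such a walk that misses \(Z\) is also a
noncontractible closed walk of \(\D\), with the same weight.  It remains to
bound the walks that visit \(Z\).

Cut one of these at its first vertex \(z\in Z\), into a walk \(P\) from its base
to \(z\) and a walk \(Q\) back to its base.  Its weight is \(\pi(z)=O(1)\) times
the product of the weights of \(P\) and \(Q\).  The core of the closed walk
\(QP\) is a rotation of the core of \(PQ\).  Hence \(QP\) reduces to a closed
non-backtracking walk \(\omega\) at \(z\) whose tail has more than \(2l\) edges.
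Suppose that \(\omega\) has \(t\) steps.  Summing the products of weights over
all pairs \((P,Q)\) that give \(\omega\), we obtain at most
\[
 m_t:=(\widetilde L_1+s)^{-2}(o,\omega)
 =-\frac{d}{ds}\bigl(g(s)\zeta(s)^t\bigr).
\]
Since \(-g'(s)=m_0\ge g(s)^2\) and \(\zeta'<0\) on \([0,1]\), we have
\(c(t+1)\zeta^t\le m_t\le C(t+1)\zeta^t\).

There are at most \(2p^l\) choices for the first \(l\) steps of \(\omega\).
Deleting these steps and the last \(l\) steps leaves a closed non-backtracking
walk of \(t-2l\) steps at some vertex \(u\), and
\(m_t=O(l\zeta^{2l})m_{t-2l}\).  The sum of the numbers \(m_{t-2l}\) over all
closed non-backtracking walks at \(u\) is at most \((L_1+s)^{-2}(u,u)\).  By
\eqref{eq:square-bound}, the walks that visit \(Z\) therefore have total weight
\[
 O\bigl(|Z|\,l\,p^{-l}\log^8n\bigr)=o(1).
\]
This proves \eqref{eq:distant}.

\smallskip
\noindent\emph{Switching.}
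Starting from \(\D_1\), apply Lemma~\ref{lem:switch} in turn to each edge of
\(Y\) that is still present.  Each switch increases \(\Omega\) by at most
\(O(n^{-1/6})\), so \eqref{eq:omega-bound} shows that the lemma remains
applicable.  Let \(\D'\) be the final design.  A circuit of \(\D'\) that uses no
new edge is a circuit of \(\D_1\) avoiding \(Y\).  Any other circuit is counted
by Lemma~\ref{lem:switch} at the last switch that created one of its edges.
Hence
\[
 \Omega(\D')\le\Omega^*+O(|Y|n^{-1/6})\le\Omega(\D)+o(1).
\]
Since \(\D'\) is equireplicate, Lemma~\ref{lem:expansion}(ii) and
\eqref{eq:resolvent-census} give
\[
 \tr(L'+s)^{-1}=ng(s)+\Omega(\D')\le\tr(L+s)^{-1}-\eta\Delta+o(1).
\]
As \(\Delta\ge2\), this contradicts Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:rough} and Proposition~\ref{prop:regular}, only the girth
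remains.  The argument for \eqref{eq:omega-bound} applies to \(\D\) itself, so
Lemma~\ref{lem:switch} is available.  Suppose that \(X\) has a cycle with
\(2t\) edges, and switch one of them.  By \eqref{eq:circuits}, this lowers
\(\tr(L+s)^{-1}\) by at least \(g(s)\zeta^t-O(n^{-1/6})\).
Lemma~\ref{lem:transfer} gives \(\zeta^t=O(n^{-1/11})\).  Since
\(\zeta\to1/p\), we obtain
\(2t\ge(\frac2{11}-o(1))\log_pn\ge\frac16\log_pn\).
\end{proof}

\section{The three remaining parameter pairs}\label{sec:exceptions}

The condition \(p\le2\) leaves \((k,r)=(2,2)\), \((2,3)\), and \((3,2)\).
Regular graph designs exist in each case for all large admissible \(n\): take a
cycle, a simple cubic graph, and the dual design of a simple cubic graph.  The
first two cases below are known.  The third adapts the idea of Johnson and
Walters~\cite{jw} of combining a star-like part with a part that has two
different degrees.

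\begin{proposition}\label{prop:exceptions}
If \(p\le2\) and \(n\) is sufficiently large with \(k\mid rn\), then no
A-optimal \((n,k,r)\)-design is equireplicate.
\end{proposition}

\begin{proof}
For \((2,2)\), the only connected equireplicate design is the cycle, with
\(\Phi=(n^2-1)/12\).  A star with one more edge has \(\Phi<n\).

For \(p=2\), Lemma~\ref{lem:expansion}(ii) with \(s=n^{-1/2}\) shows that every
equireplicate design has \(\Phi\ge ng(0)-O(\sqrt n)\).  For \((2,3)\), its
average resistance is therefore at least \(4/3-o(1)\).  By
\cite[Theorem~1]{jw}, for all large \(n\) some graph with at most \(3n/2\) edges
has average resistance less than \(1.2908\).  Adding edges does not increase
this value.

For \((3,2)\), we have \(g(0)=1/2\).  Start with the design on four vertices
whose blocks are \(\{0,1,2\}\), \(\{0,2,3\}\), and \(\{0,3,1\}\).  Give its
covering tree unit edge conductances.  The conductance to infinity of a branch,
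including its first edge, is the limit obtained by iterating the increasing
rule \(\Sigma\mapsto\Sigma/(1+\Sigma)\) from the initial value \(1\).  Here
\(\Sigma\) is the sum over the branches that follow that edge.  Assign the
following numbers to the directed edges:
\[
\begin{array}{c|cc}
 &\text{vertex of degree }2&\text{vertex of degree }3\\ \hline
 \text{from a block to the vertex}&1/4&2/5\\
 \text{from the vertex to a block}&13/33&1/3
\end{array}
\]
The rule replaces \(1/4\) by the larger number \(13/46\) and fixes the other
three, so all four are lower bounds.  The Laplacian \(L\) corresponds to edge
conductance \(k=3\).  Hence \(G_v(s)\le11/26\) at degree \(2\) and
\(G_v(s)\le1/3\) at degree \(3\), for all \(s>0\).

Let \(m=\lfloor n/6-\sqrt n\rfloor\).  Amit and Linial~\cite{al} proved that a
random lift of a fixed connected graph with more edges than nodes has edge
expansion bounded away from zero, with probability tending to one.  The expected
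number of cycles of any fixed length in such a lift is bounded.  We may
therefore choose \(m\)-fold lifts \(\D_0\) of our design, with Laplacian
\(L_0\), such that \(\lambda_2(L_0)\ge c\) and \(\Omega_s(\D_0)=o(m)\) for every
fixed \(s>0\).  Since \(\Phi(\D_0)\le(1+s/c)\tr(L_0+s)^{-1}\),
Lemma~\ref{lem:expansion}(i) gives
\[
 \Phi(\D_0)\le\Bigl(\frac{33}{26}+\frac13+o(1)\Bigr)m .
\]

Add a hub \(z\).  Pair up the remaining \(n-4m-1\) vertices and put each pair in
a block with \(z\).  If one vertex \(v\) is left over, use the block
\(\{z,z,v\}\).  Of the \(2n/3\) available blocks, \(\sqrt n+O(1)\) are still
unused.  Use them to join \(z\) to disjoint pairs of vertices of \(\D_0\), and
let \(S\) be the union of these pairs.

By interlacing, \(\Phi\) is at most the trace of the inverse of the Laplacian
with the row and column of \(z\) deleted.  Each of the \(n/6+o(n)\) pairs
outside \(\D_0\) contributes \(4/3\).  The part on \(\D_0\) dominates
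\(L_0+\operatorname{diag}(\mathbf1_S)\).  The least eigenvalue of this matrix is
at least a constant times \(|S|/n\), because \(\lambda_2(L_0)\ge c\).  This part
therefore contributes at most \(\Phi(\D_0)+O(\sqrt n)\).  Altogether,
\[
 \Phi\le\Bigl(\frac{33}{26}+\frac13+\frac43\Bigr)\frac n6+o(n)
 =\frac{229}{468}\,n+o(n),
\]
and \(229/468<1/2\).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For fixed block size and integer average replication, large A-optimal designs
are regular graph designs except at three parameter pairs.  For graphs, the
minimizers of average resistance are regular at every integer average degree
from four onward.  The non-backtracking certificates charge a fixed amount for
each unit of irregularity, and switching shows that the cycles of the design
cannot recover that amount.

The proof uses a supporting line at an integer degree.  It does not determine
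the minimum at non-integer average degree, nor at the pairs \((2,3)\) and
\((3,2)\).

\appendix

\section{Arithmetic details for the degree inequality}\label{app:arithmetic}

We prove Lemma~\ref{lem:degree}, first at \(s=0\) and then by perturbation.  At
\(s=0\), put \(\zeta=1/p\) and \(\beta=\sqrt{1-\zeta}\).  Then
\(h\zeta^2=\zeta/q\) and \(1/(hK)=r\beta^3\).  Write \(y=y_j\) and \(w=1-y\), so
that \(x_j=\zeta+\beta^2y=y+\zeta w\).  Substitution gives
\(\psi_0(j)=hK^2W_j\), where
\begin{equation}\label{eq:W}
 W_j=2r\beta^3\alpha_j
 -j\Bigl(\beta^4y^2+2\zeta\beta^2w+\frac{\zeta w^2}q\Bigr).
\end{equation}
In particular, \(W_r=r\beta^4\).  Define
\[
 \Lambda_+=\beta^4+\frac{r\zeta}q\cdot\frac{2\beta^3}{1+\beta},
 \qquad
 \Lambda_-=\beta^4+\frac{r\zeta}q\Bigl(\beta^2-\frac\zeta4\Bigr).
\]
Since \(2\beta^3/(1+\beta)=\beta^2-\zeta\beta^2/(1+\beta)^2\) and \(\beta<1\),
we have \(\Lambda_+>\Lambda_-\).

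\subsection{Small degrees}

For \(1\le j\le r\), we have \(w=0\) and
\(\alpha_j^2=\beta^2+(r-j)\zeta/q\in[\beta^2,1]\).  Hence
\begin{equation}\label{eq:small-degree}
 W_j-W_r=(r-j)\Bigl(\beta^4+\frac{r\zeta}q\cdot
 \frac{2\beta^3}{\alpha_j+\beta}\Bigr)\ge(r-j)\Lambda_+ .
\end{equation}

\subsection{Large degrees}

For \(j>r\), we have \(r=jy\), \(j-r=jw\), and \((j-1)y^2=qy+yw\).  It follows
that
\[
 \alpha_j^2=\beta^2y^2+\zeta wD,
 \qquad\text{where}\qquad D=\zeta w+\Bigl(1-\frac1q\Bigr)y .
\]
Thus \(\alpha_j\ge\max(\beta y,\zeta w)\ge\zeta/2\).  Since
\(1-1/q\le\beta^2\le\beta\), the number \(\theta=D/(\alpha_j+\beta y)\) lies in
\([0,1]\).  We also have \(\alpha_j-\beta y=\zeta w\theta\), and hence
\[
 2\beta y\alpha_j=2\beta^2y^2+\zeta wD-\zeta^2w^2\theta^2 .
\]
Insert this into \eqref{eq:W}, and use \(2-D=r/q+w(\beta^2-1/q)\).  The result
is
\begin{align*}
 \frac{W_r-W_j}{j-r}
 &=\beta^4y+\zeta\beta^2(2-D)
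   +w\Bigl(\zeta^2\beta^2\theta^2+\frac\zeta q\Bigr)\\
 &=\beta^4+\frac{r\zeta\beta^2}q
   -w\Bigl(\beta^6-\zeta^2\beta^2\theta^2-\frac{\zeta^2}q\Bigr).
\end{align*}
Because \(\beta^6/\zeta^2-\beta^2=(p-1)(p-2)\), this is at most \(\Lambda_-\)
exactly when
\begin{equation}\label{eq:condition}
 w\Bigl((p-1)(p-2)+\beta^2(1-\theta^2)-\frac1q\Bigr)\ge\frac{q+1}{4q}.
\end{equation}
Since \(w\ge1/(q+2)\), a sufficient condition is
\[
 4(p-1)(p-2)\ge q+3+\frac6q .
\]
This holds for \(p\ge4\), where the right side is at most \(p+9\), and it holds
with equality for \(p=q=3\).

The remaining case is \(p=3\), \(q=1\).  Here \eqref{eq:condition} reads
\(w\bigl(1+\frac23(1-\theta^2)\bigr)\ge\frac12\).  If \(j\ge4\), then
\(w\ge1/2\).  If \(j=3\), then \(w=1/3\), \(D=1/9\), and \(\alpha_3=5/9\), so
\(\theta\le1/5\) and the left side is at least \(41/75\).  In all cases,
\begin{equation}\label{eq:large-degree}
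 W_j-W_r\ge-(j-r)\Lambda_- \qquad(j>r).
\end{equation}

\subsection{Small positive \texorpdfstring{\(s\)}{s}}

For \(0\le s\le1\) and \(\zeta=\zeta(s)\), equation \eqref{eq:zeta} and the
identity \(p+h=rh\) give
\(rh(1-\zeta)^2+s(1+h\zeta^2)=(1-p\zeta^2)/g(s)\).  Therefore
\[
 \psi_s(r)=2g(s)-K^2\bigl(rh(1-\zeta)^2+s(1+h\zeta^2)\bigr)=g(s),
\]
which is the case \(j=r\) of the lemma.  With \(K\) evaluated at \(s=0\), put
\(\Lambda=hK^2(\Lambda_++\Lambda_-)/2\) and
\(\eta=hK^2(\Lambda_+-\Lambda_-)/4\).  Inequalities \eqref{eq:small-degree} and
\eqref{eq:large-degree} say that
\[
 \psi_0(j)\ge g(0)-\Lambda(j-r)+2\eta|j-r|\qquad(j\ge1).
\]
The numbers \((j-1)y_j^2\) are bounded and \(\zeta(s)\le\zeta(0)\).  Thus
\(\alpha_j^2\) exceeds its value at \(s=0\), which is at least \(1/(4p^2)\), by
a nonnegative amount that is \(O(s)\) uniformly in \(j\).  It follows that
\(\psi_s(j)-g(s)=\psi_0(j)-g(0)+O(sj)\).  For \(j\ne r\), we have
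\(j\le(r+1)|j-r|\), so this error is at most \(\eta|j-r|\) once \(s\) is small
enough.  This proves Lemma~\ref{lem:degree}.

\end{document}
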